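\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1p}{Theorem 1'}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Completely multiplicative functions with sum zero]{Completely
multiplicative functions with sum zero: a conjecture of Kahane and Saias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahane and Saias proposed that the partial sums of a completely
multiplicative function with sum zero are always $\Omega(x^{-1/2})$. This
would imply the Riemann hypothesis for the $L$-functions of all nonprincipal
Dirichlet characters. It is shown that the conjecture is false: there is a real
completely multiplicative function whose partial sums are $O(x^{-0.5004})$.
Thus a Dirichlet series with completely multiplicative coefficients may vanish
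more than $1/2$ to the right of its abscissa of convergence. If the primes
have the expected frequency in intervals of length $x^\varepsilon$, then every
exponent less than $1$ is attained, and no exponent greater than $1$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with completely multiplicative functions $f$, normalized by
$f(1)=1$, such that
\[ \sum_{n=1}^\infty f(n)=0. \]
The oldest example, due to Euler, is the Liouville function divided by $n$.
Kahane and Saias \cite{KS} studied this class under the name CMO and asked how
fast the partial sums can tend to $0$. If $\chi$ is a nonprincipal character
and $\rho$ a zero of $L(s,\chi)$ with $\operatorname{Re}\rho>0$, then
$\chi(n)n^{-\rho}$ is in the class, and its partial sums are
$O(x^{-\operatorname{Re}\rho})$. Zeros on the critical line therefore give the
rate $x^{-1/2}$. Kahane and Saias proposed that the partial sums are always
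$\Omega(x^{-1/2})$, and observed that the Riemann hypothesis for all these
$L$-functions would follow. We disprove this conjecture.

\begin{theorem}\label{main}
There is a real completely multiplicative function $f$ with $f(1)=1$ such that
\[ \sum_{n\le x} f(n)=O(x^{-0.5004}). \]
\end{theorem}

As far as we know, no exponent greater than $1/2$ has been obtained before. We
have not tried to optimize ours, and we do not determine the best exponent
unconditionally. It is at most $1$: a bound $O(x^{-c})$ with $c>1$ would make
$\sum f(n)$ an absolutely convergent, and hence nonzero, Euler product.
Theorem~\ref{cond} below shows that $1$ is the right value under a standard
conjecture on primes in short intervals.

The problem is one about zeros inside the half-plane of convergence. Such zeros
were studied by Hilberdink and Saias \cite{HS}, who also list related
sufficient conditions for the generalized Riemann hypothesis. Much more is
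known if the zeros are only required to belong to an analytic continuation of
the Euler product \cite{S2,BR}, but those results do not give the cancellation
in the partial sums that is needed here.

Our starting point is Seip's construction \cite{S} of Dirichlet series with
square summable coefficients and prescribed zeros. Seip matches the mass of a
given function on each short cell by a coefficient of the series, and feeds
the resulting error back into the construction. The process converges, and
retains the zeros, because all frequencies are taken beyond a large threshold.
We follow this plan with only the values at the primes at our disposal. The
error is then the contribution of the composite numbers, and it is small when
all primes below a large threshold are left out. A fixed point theorem replaces
the Neumann series, and since there is only one zero to keep, one free
parameter replaces the $\overline{\partial}$ equation. Choosing values at
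primes greedily to keep partial sums small is a familiar idea from the Polymath
project on the Erd\H{o}s discrepancy problem.

This procedure is described in Section~2. On its own it would disprove the
conjecture only if all intervals of length $x^\gamma$ contained primes for some
$\gamma<1/2$, which is not known even on the Riemann hypothesis. We will
therefore correct the intervals that are poor in primes by means of products
of two primes. The arithmetic facts needed for this are collected in Section~3;
the deepest of them is a theorem of J\"arviniemi \cite{J}. Theorem~\ref{main}
is proved in Section~4.

\section{The correction procedure}

Fix $0<\gamma<\rho<1$. Starting from $2$, we partition the half-line into
consecutive \emph{blocks} $J=(x,x+x^\gamma]$. When a block $J$ is under
discussion, $x$ is its left endpoint and $|J|=x^\gamma$ its length. We set
\[ \theta(x)=(\log x)^{-1/20},\qquad v(x)=x^{-\theta(x)}=\exp(-(\log x)^{0.95}), \]
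and $\delta=\min(10^{-20},\gamma/2)$. The following inequalities are immediate
for $1\le k<x$ and $b>1$:
\begin{gather}
v(x/k)\le v(x)k^{\theta(x)}, \label{v1}\\
\theta(b)\ge 10\,\theta(x)\ \text{ if } b\le x^{\delta},\qquad
\theta(b)\ge (1+\delta/40)\theta(x)\ \text{ if } b\le x^{1-\delta/2}. \label{v2}
\end{gather}

Let $X$ be a large endpoint of a block and $X'$ the first endpoint with
$X'\ge 2X$. The primes in $(X,X']$ are called \emph{starting primes}. In the
next lemma only blocks to the right of $X'$ are considered.

\begin{lemma}\label{fix}
Let $B\ge0$ be completely multiplicative, and let a set of integers
$C_J\subset J$ be given for each block $J$. Suppose that:
\begin{itemize}
\item[(a)] $B(p)=0$ for primes $p\le X$, and $B(p)=v(p)$ for starting primes.
\item[(b)] Each $c\in\bigcup C_J$ can be written as $c=p_cm_c$, where the $p_c$
are distinct primes greater than $X'$, and $m_c$ is either $1$ or a prime
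greater than $X'$ that is not among the $p_{c'}$.
\item[(c)] $\sum_{n\in J}B(n)\le |J|$ for every $J$, and if $C_J\neq\emptyset$,
then $\sum_{n\in J\setminus C_J}B(n)<\sum_{n\in C_J}B(n)$.
\item[(d)] Only finitely many $C_J$ are empty, and the sum of $|J|x^{-\rho}$
over these blocks is at most $1/2$.
\end{itemize}
If $X\ge X_0(\gamma,\rho)$, then there is a real completely multiplicative
function $g$ such that
\begin{equation}\label{goal}
g(1)=1,\qquad \sum_{n\le y}g(n)=O(y^\gamma),\qquad
\sum_{n=1}^\infty g(n)n^{-\rho}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ consist of a number $t_0\in[-1,1]$ and a number $t_J\in[-1,1]$ for each
$J$ with $C_J\ne\emptyset$. Define a completely multiplicative function $g_t$
by setting $g_t(p)=t_0B(p)$ at the starting primes, $g_t(p_c)=t_JB(p_c)$ for
$c\in C_J$, and $g_t(p)=B(p)$ at all other primes. Then $|g_t|\le B$, and by (b)
we have $g_t(c)=t_JB(c)$ for $c\in C_J$. Put
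\[ \Delta(t)=\sum_{C_J\ne\emptyset}\ \sum_{n\in J}g_t(n)(n^{-\rho}-x^{-\rho})
+\sum_{C_J=\emptyset}\ \sum_{n\in J}g_t(n)n^{-\rho}. \]
The first series is dominated by $\sum_J|J|^2x^{-\rho-1}\ll X^{\gamma-\rho}$.
Hence $\Delta$ is continuous in the product topology, and $|\Delta|\le1$ by (d).
The sum of $v(p)p^{-\rho}$ over the starting primes, which we call $V$, is
$\gg X^{1-\rho}v(X)/\log X$, so $V\ge2$. The formulas
\[ t_0'=-\frac{1+\Delta(t)}{V},\qquad
t_J'=-\sum_{n\in J\setminus C_J}g_t(n)\Big/\sum_{n\in C_J}B(n) \]
therefore define a continuous map of a product of copies of $[-1,1]$ into
itself. By the Schauder--Tychonoff theorem, it has a fixed point $t$.

Let $g=g_t$. The sum of $g$ over every block with $C_J\ne\emptyset$ is zero,
and the bound for the partial sums follows from (c) and (d). In $(1,X']$ the
function $g$ is supported on the starting primes, so
$\sum g(n)n^{-\rho}=1+t_0V+\Delta(t)=0$.
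\end{proof}

If \eqref{goal} holds, then $f(n)=g(n)n^{-\rho}$ is completely multiplicative,
and partial summation gives
\begin{equation}\label{ps}
\sum_{n\le y}f(n)=-\sum_{n>y}f(n)=O(y^{\gamma-\rho}).
\end{equation}
The simplest application of the lemma is the following.

\begin{theorem}\label{cond}
Let $0<\gamma<\rho<1$, and suppose that $(x,x+x^\gamma]$ contains
$\gg x^\gamma/\log x$ primes for all large $x$. Then there is a real completely
multiplicative function $g$ satisfying \eqref{goal}.
\end{theorem}

\begin{proof}
Set $B(p)=v(p)$ for $p>X$ and $B(p)=0$ for $p\le X$, and let $C_J$ be the set
of primes in $J$. Then $\sum_{C_J}B\asymp v(x)|J|/\log x$. It is enough to show
that the composite numbers in $J$ contribute $o(v(x)|J|/\log x)$ as
$X\to\infty$, uniformly in $J$.

By \eqref{v1} and the Brun--Titchmarsh inequality, the numbers $pk$ with
$1<k\le x^\delta$ contribute
\begin{equation}\label{small}
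\ll \frac{v(x)|J|}{\log x}\sum_{1<k\le x^\delta}B(k)k^{\theta(x)-1}.
\end{equation}
By \eqref{v2}, the last sum is at most
$\prod_{p>X}(1-v(p)^{9/10}/p)^{-1}-1=o(1)$. Any other composite $n\in J$ has all
its prime factors below $2x^{1-\delta}\le x^{1-\delta/2}$, and then
$B(n)\le v(x)^{1+\delta/40}$ by \eqref{v2}.
\end{proof}

If the hypothesis of Theorem~\ref{cond} holds for every $\gamma>0$, as is
expected, then \eqref{ps} gives the rate $x^{-c}$ for every $c<1$. The theorem
of Baker, Harman, and Pintz \cite{BHP} allows $\gamma=0.525$, which gives only
$c<0.475$.

\section{Blocks that are poor in primes}

From now on
\[ \gamma=0.4995,\qquad \lambda=0.3,\qquad \delta=10^{-20}. \]
We begin by showing that every block contains many primes or products of two
large primes. The method is that of Halberstam, Heath-Brown, and Richert
\cite{HHR}, with Richert's weights \cite{R}. We give the details because the
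size of the smaller factor matters.

We use Iwaniec's form of the linear sieve \cite{I}. Let $c_n\ge0$ be finitely
supported, with $\sum_{d|n}c_n=H_0/d+r(d)$, and let $S(z)$ be the sum of $c_n$
over the integers with no prime factor less than $z$. Let $\varepsilon>0$,
$M,N>1$, and $D=MN\ge D_0(\varepsilon)$, and suppose that $s=\log D/\log z$ is
in $[2,3]$. Then
\begin{equation}\label{sieve}
\frac{2H_0}{\log D}\big(\log(s-1)-O(\varepsilon)\big)+R^-\le S(z)\le
\frac{2H_0}{\log D}\big(1+O(\varepsilon)\big)+R^+ .
\end{equation}
Here $R^\pm$ are sums of $O_\varepsilon(1)$ forms
$\sum_{k\le M}\sum_{l\le N}\alpha_k\beta_l\,r(kl)$ whose coefficients are
bounded by $1$ and do not depend on $(c_n)$.

\begin{lemma}\label{ptwo}
For large $x$, the block $J$ contains $\gg|J|/\log x$ integers that are either
prime or of the form $pm$ with primes $x^{0.262}\le m<p$.
\end{lemma}

\begin{proof}
Put $H=x^\gamma$ and $c_n=\phi((n-x)/H)$, where $\phi\not\equiv0$ is smooth and
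supported in $(0,1)$, with $0\le\phi\le1$. Let $H_0=H\int\phi$, $M=x^{0.499}$,
and $N=x^{0.123}$. We claim that for some $\eta>0$ and all $|\beta_l|\le1$,
\begin{equation}\label{bil}
\sum_{k\le 2M}\Big|\sum_{l\le N}\beta_l\,r(kl)\Big|\ll Hx^{-\eta}.
\end{equation}
Restrict to dyadic ranges $k\asymp M_1$ and $l\asymp N_1$. By Poisson summation,
\[ r(d)=\frac1d\sum_{h\neq0}\int\phi\Big(\frac{t-x}{H}\Big)e^{2\pi iht/d}\,dt, \]
and the terms with $|h|>h_0=x^\varepsilon M_1N_1/H$ are negligible. We may thus
assume that $h_0\ge1$, and it suffices to prove that, for $t\asymp x$ and
bounded $\beta_l$,
\[ U=\sum_{k\asymp M_1}\Big|\sum_{l\asymp N_1}\sum_{1\le h\le h_0}
\beta_le^{2\pi iht/(kl)}\Big|\ll M_1N_1x^{-2\eta}. \]
We apply the Cauchy--Schwarz inequality in $k$ and expand the square. Each
value of $j=hl'-h'l$ occurs $O(h_0N_1x^\varepsilon)$ times, and
$|j|\ll h_0N_1$. For $j\ne0$, van der Corput's second derivative test bounds
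the sum over $k$ by $O(F_j^{1/2}+M_1F_j^{-1/2})$, where $F_j=x|j|/(M_1N_1^2)$.
The largest $F_j$ is of order $F=x^{1+\varepsilon}/H\gg M_1$, so the sum of
these bounds over $j$ is $O(h_0N_1F^{1/2})$. Hence
\[ \frac{U^2}{(M_1N_1)^2}\ll
\frac{x^\varepsilon h_0}{M_1N_1}\big(M_1+h_0N_1F^{1/2}\big)
\ll x^{4\varepsilon}\Big(\frac MH+\frac{MN^2x^{1/2}}{H^{5/2}}\Big)
\ll x^{4\varepsilon-0.0005}, \]
which proves \eqref{bil}.

Let $z=x^{0.262}$ and $D=MN=x^{0.622}$, and consider
\[ \Sigma=\sum_n c_n\Big(1-5\sum_{p|n,\ p<x^{0.4}}
\Big(0.4-\frac{\log p}{\log x}\Big)\Big), \]
where $n$ runs over the integers with no prime factor less than $z$. We apply
the lower bound in \eqref{sieve} to $(c_n)$. For $p$ in a dyadic range $[Q,2Q)$,
we apply the upper bound to $(c_{pn})$, with $M/Q$ in place of $M$ and
$(D/Q)^{1/2}<z$ in place of $z$. On merging $p$ and $k$ into one variable, we
see that all remainders are covered by \eqref{bil}. Therefore
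\[ \Sigma\ge\frac{2H_0}{\log x}\Big(\frac{\log(0.622/0.262-1)}{0.622}
-5\int_{0.262}^{0.4}\frac{(0.4-\alpha)\,d\alpha}{\alpha(0.622-\alpha)}-o(1)\Big). \]
Apart from $o(1)$, the expression in parentheses is $5/0.622$ times
\[ 0.2\log\frac{360}{262}-0.4\log\frac{400}{262}+0.222\log\frac{360}{222}
=0.0016\ldots>0. \]
Thus $\Sigma\gg H/\log x$.

The sum $\Sigma$ has $O(H/\log x)$ terms, by the standard upper bound sieve,
and each $n$ in it has at most three prime factors. Only $O(H/z+x^{1/3})$ of
these $n$ are not squarefree. If $n$ has three distinct prime factors, then its
weight is at most $1-5(1.2-\log n/\log x)=o(1)$. All weights are at most $1$,
and the lemma follows.
\end{proof}

J\"arviniemi \cite{J} proved that, for every $\varepsilon>0$, the interval
$[y,y+y^{0.45}]$ contains $\gg y^{0.45}/\log y$ primes for all $y\in[Y,2Y]$
outside a set of measure $O(Y^{0.63+\varepsilon})$. (The result is usually
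quoted as a bound for the sum of the gaps between primes that exceed
$y^{0.45}$. We need this lower bound form, which is what the sieve argument in
\cite{J} establishes.)

Fix a small $d>0$, and call a block \emph{poor} if it contains fewer than
$d|J|/\log x$ primes. If $d$ is small enough, then a positive proportion of the
points $y$ in a large poor block are exceptional in the above sense. Hence
\begin{equation}\label{poor}
\text{$O(Y^{0.1306})$ poor blocks meet $[Y,4Y]$, and their total length is
$O(Y^{0.6301})$.}
\end{equation}
This is our only use of \cite{J}.

Let $\Cc$ be the set of integers $pm$ that lie in a poor block
$(x,x+x^\gamma]$ and have prime factors $x^{0.262}\le m<p$. Whenever we write
$pm\in\Cc$, it is understood that $m<p$. By Lemma~\ref{ptwo}, we may take $d$ so
small that
\begin{equation}\label{many}
\#(\Cc\cap J)\ge d|J|/\log x\quad\text{for all large poor blocks }J.
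\end{equation}

Changing the value of $g$ at $p$ in order to correct $pm$ also affects the other
multiples of $p$. The next lemma controls this effect.

\begin{lemma}\label{overlap}
Let $L\subset[y,2y]$ be an interval of length at most $y^\gamma$, and let
$P_0\ge2$. Then
\begin{equation}\label{o1}
\sum_{pm\in\Cc,\ p>P_0}m^{-\lambda}\,\#\{k:\ pk\in L,\ m\nmid k\}
\ll y^\gamma P_0^{-1/3000},
\end{equation}
and, uniformly in the prime $m$,
\begin{equation}\label{o2}
\sum_{p>P_0:\ pm\in\Cc}\#\{k:\ pk\in L\}\ll y^\gamma P_0^{-1/3000}.
\end{equation}
\end{lemma}

\begin{proof}
Restrict to $P\le p<2P$ and $M\le m<2M$, and put $Y=PM$. We may assume that
$P\le2y$ and $Y^{0.262}\ll M\ll Y^{1/2}$. It suffices to obtain the bound
$y^\gamma P^{-1/2000}$ in each such range. Since $P\ll Y^{0.738}$, we have
\begin{equation}\label{Pb}
P\ll P^\gamma Y^{0.36937}.
\end{equation}

For fixed $m$, it follows from \eqref{poor} and \eqref{Pb} that the number of
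admissible $p$ is
\[ \ll Y^{0.6301}/M+Y^{0.1306}=PY^{-0.3699}+Y^{0.1306}\ll P^{\gamma-1/2000}. \]
Each of them has at most $y^\gamma/P+1$ multiples in $L$, and \eqref{o2} follows.

For \eqref{o1}, let $\nu$ be the number of triples $(p,m,k)$ in the range
considered. If $y\ge P^2$, then
$\nu\ll Y^{0.6301}(y^\gamma/P+1)\ll Y^{0.6301}y^\gamma P^{-0.999}$, so
\[ M^{-\lambda}\nu\ll y^\gamma P^{0.001}Y^{-0.3699}M^{0.7}\ll y^\gamma Y^{-0.018}. \]

Now suppose that $y<P^2$, and fix the poor block containing $pm$. Let $\Delta_+$
and $\Delta_-$ be the larger and the smaller of $y^{-1/2}$ and $Y^{-1/2}$. The
fraction $k/m=pk/(pm)$ lies in an interval of length $O(\Delta_+y/Y)$. It is in
lowest terms because $m$ is a prime not dividing $k$, and distinct such
fractions differ by at least $1/(4M^2)$. There are thus $O(1+\Delta_+My/P)$
pairs $(k,m)$. For each pair, $p$ lies in an interval of length $O(P\Delta_-)$,
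and $P\Delta_-\gg1$. Summing over the poor blocks, we get
\[ \nu\ll Y^{0.1306}\big(P\Delta_-+My\Delta_+\Delta_-\big)
\ll Y^{-0.3694}\big(P+My^{1/2}\big). \]
By \eqref{Pb} and the inequality $y^{1/2}\le y^\gamma P^{0.001}$,
\[ M^{-\lambda}\nu\ll P^\gamma M^{-0.3}+y^\gamma P^{0.001}Y^{-0.0194}
\ll y^\gamma P^{-1/2000}. \qedhere \]
\end{proof}

Finally, we need an estimate that takes care of prime powers. Write $n^*$ for
$n$ divided by the product of its distinct prime factors.

\begin{lemma}\label{rad}
If $y\ge1/2$ and $L\subset[y,2y]$ is an interval of length at most $y^\gamma$,
then
\[ \sum_{n\in L}(n^*)^{0.33}\ll y^\gamma\log^2(4y). \]
\end{lemma}

\begin{proof}
Put $\alpha=0.33$ and $\beta=1/3+\alpha/2<\gamma$. We first sum over the
numbers $n=a_1a_2^2a_3^3$ with $a_1a_2a_3$ squarefree, for which
$n^*=a_2a_3^2$. There are $O(\log^2(4y))$ dyadic boxes $a_j\asymp A_j$ with
$A_1A_2^2A_3^3\asymp y$. When two of the variables are fixed, the remaining
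variable $a_j$ takes $O(1+A_j|L|/y)$ values. A box therefore contributes
\[ \ll (A_2A_3^2)^\alpha A_1A_2A_3\Big(\frac{|L|}{y}+\frac1{\max_j A_j}\Big)
\ll |L|+y^\beta, \]
where we used that $\max_j A_j\ge A_1^{1-\beta}A_2^{1/3}A_3^{\alpha/2}$.

In general, let $b$ be the product of the prime powers $p^j\,\|\,n$ with
$j\ge4$, and apply this bound to the interval $L/b$. The series
$\sum_b(b^*)^\alpha b^{-\beta}$ converges because $3\alpha-4\beta<-1$ and
$\alpha<\beta$.
\end{proof}

\section{Proof of Theorem~1}

We cannot use all the numbers $pm\in\Cc$ for corrections, since the same prime
$p$ may then be needed in many poor blocks. We will retain only those with $m$
in a thin random set $\Sc$, and compensate by making $B(m)$ large.

Put each prime $p$ in $\Sc$ independently with probability $p^{-\lambda}$, and
let $\xi_p$ be the indicator of this event. Define
\[ W(n)=\prod_{p^j\|n}\frac{1+\xi_pp^{j\lambda}}2,\qquad
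Q(L)=\sum_{pm\in\Cc\cap L}\xi_mm^\lambda. \]
Let $\tau=\delta/6000$. For a block $J$, let $T_J$ be the set of $n\in J$ such
that either $n^*>x^\tau$, or $n$ has a divisor $c\in\Cc$ with
$x^\delta<c\le x^{0.7}$. Set
\[ Z_1(J)=\sum_{n\in J}W(n),\qquad
Z_2(J)=\sum_{n\in T_J}W(n)+\sum_{n\in J\setminus T_J}\
\sum_{\substack{pm\in\Cc,\ p>x^\delta\\ p|n,\ m\nmid n}}\xi_mW(n/p). \]

\begin{lemma}\label{random}
There is an $\eta>0$ such that, almost surely, all sufficiently large blocks
satisfy
\begin{equation}\label{Z}
Z_1(J)\le|J|\exp((\log x)^{0.92}),\qquad Z_2(J)\le|J|x^{-\eta},
\end{equation}
and all intervals $L\subset[y,2y]$ with $|L|\ge y^{0.49}$ and $y$ sufficiently
large satisfy
\begin{equation}\label{Q}
Q(L)=\#(\Cc\cap L)+O(|L|y^{-0.01}).
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(L)=\sum_m\xi_mm^\lambda\nu_m$, where $\nu_m\le|L|/m+1$ and
$\sum_m\nu_m=\#(\Cc\cap L)=\E Q(L)$. Only primes with
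$y^{0.262}\ll m\ll y^{1/2}$ occur, so
\[ \sum_m(m^\lambda\nu_m)^2\ll|L|\,\big(|L|y^{-0.1}+y^{0.3}\big)\ll|L|^2y^{-0.1}. \]
By Hoeffding's inequality, a deviation exceeding $|L|y^{-0.01}$ has probability
$O(\exp(-y^{0.07}))$. It is enough to consider intervals with integer
endpoints, so \eqref{Q} follows from the Borel--Cantelli lemma.

For \eqref{Z} we use a standard moment bound, in the spirit of \cite{KV}. Each
$Z=Z_i(J)$ is a polynomial in the $\xi_p$ with nonnegative coefficients and
degree $O(\log x)$. Let $\E_A$ denote expectation conditional on $A\subset\Sc$.
Expanding all but one of the factors of $Z^r$ into monomials and using
induction, we find that
\[ \E Z^r\le\big(\max_A\E_AZ\big)^r, \]
the maximum being over sets $A$ of $O(r\log x)$ primes. Take
$r=\lceil(\log x)^{0.1}\rceil$. By Markov's inequality and the Borel--Cantelli
lemma, almost surely
\begin{equation}\label{mom}
Z\le\exp(3(\log x)^{0.9})\max_A\E_AZ
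\end{equation}
for all large blocks. It remains to estimate $\E_AZ$ when
$\#A\ll(\log x)^{1.1}$.

Let $a$ run over the integers composed of primes from $A$. Then
\begin{equation}\label{Asum}
\sum_aa^{0.33-\gamma}\le\exp\big(O((\#A)^{0.8305})\big)
\le\exp\big(O((\log x)^{0.914})\big).
\end{equation}
If $n=ak$ and $k$ has no prime factor in $A$, then $\E_AW(n)\le w_A(n)$, where
$w_A(n)=(ak^*)^\lambda\ge1$. Applying Lemma~\ref{rad} to the intervals $J/a$, we
obtain
\begin{equation}\label{w}
\sum_{n\in J}w_A(n)^{1.1}\ll\log^2x\sum_aa^{0.33}(x/a)^\gamma
\le|J|\exp\big(O((\log x)^{0.914})\big).
\end{equation}
Together with \eqref{mom}, this gives the bound for $Z_1$.

By Lemma~\ref{rad} and \eqref{poor},
\[ \#T_J\ll|J|x^{-0.33\tau}\log^2x+
\sum_{c\in\Cc,\ x^\delta<c\le x^{0.7}}\Big(\frac{|J|}c+1\Big)\ll|J|x^{-\tau/4}. \]
H\"older's inequality and \eqref{w} now show that
$\sum_{n\in T_J}w_A(n)\le|J|x^{-\tau/44+o(1)}$.

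In the second sum defining $Z_2$, write $n/p=ak$ as above. Since $n\notin T_J$,
we have $\E_AW(n/p)\le a^\lambda x^\tau$. Since $m\nmid n$, the variable $\xi_m$
is independent of $W(n/p)$, and $\E_A\xi_m$ is $1$ if $m\in A$ and
$m^{-\lambda}$ otherwise. We apply Lemma~\ref{overlap} with $L=J/a$ and
$P_0=x^\delta$, using \eqref{o2} for each $m\in A$ and \eqref{o1} for the other
$m$. By \eqref{Asum}, the conditional expectation of the second sum is
\[ \ll x^\tau(1+\#A)\sum_aa^\lambda(x/a)^\gamma x^{-2\tau}\le|J|x^{-\tau+o(1)}. \]
The bound for $Z_2$ now follows from \eqref{mom}.
\end{proof}

We fix a set $\Sc$ with the properties in Lemma~\ref{random} and a number
$\rho$ with $0.64<\rho<1$. We then take $X$ large. All estimates below are
uniform over the blocks to the right of $X'$, and $o(\cdot)$ refers to
$X\to\infty$.

The sets $C_J$ and the function $B$ are defined as follows.
\begin{itemize}
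\item A prime $m\in\Sc$ with $m>X'$ is called \emph{heavy}, and we set
$B(m)=m^\lambda v(m)^{3/2}$.
\item If $J$ is poor and $x\ge X^4$, then $C_J$ consists of those
$c=pm\in\Cc\cap J$ for which $p\notin\Sc$ and $m$ is the only prime in $\Sc$
with $pm\in\Cc$. Note that $m$ is heavy, because $X^{1.048}>X'$. We call $p$ a
\emph{pivot} and $m$ its \emph{partner}, and set $B(p)=v(c)v(m)^{-3/2}$.
\item If $J$ is poor and $x<X^4$, then $C_J$ is empty.
\item If $J$ is not poor, then $C_J$ consists of the primes in $J$ that are
neither heavy nor pivots. For these primes, and for the starting primes, we set
$B(p)=v(p)$.
\item At all other primes, $B(p)=0$.
\end{itemize}
For a pivot $p$ and $c=pm$, we have $m<c^{1/2}$. Since
$\frac32\cdot2^{-0.95}<\frac45$, it follows that
\begin{equation}\label{piv}
B(c)=m^\lambda v(c),\qquad B(p)\le v(p)^{1/5}.
\end{equation}
In particular, $B(n)\le W(n)$ for all $n$ when $X$ is large.

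\begin{lemma}\label{lower}
Unless $J$ is poor with $x<X^4$, we have
$\sum_{n\in C_J}B(n)\asymp v(x)|J|/\log x$.
\end{lemma}

\begin{proof}
A block contains at most $2x^{-\lambda}Z_1(J)$ heavy primes and at most
$2Z_2(J)$ pivots. If $J$ is not poor, the claim therefore follows from
\eqref{Z} and the Brun--Titchmarsh inequality.

If $J$ is poor, then $Q(J)\asymp|J|/\log x$ by \eqref{many}, \eqref{Q}, and the
upper bound sieve. Consider the terms of $Q(J)$ with $\xi_m=1$ and
$pm\notin C_J$. Those with $p\in\Sc$ have $W(pm)\ge(pm)^\lambda/4$, so they
contribute at most $4x^{-\lambda/2}Z_1(J)$. For the others, there is a prime
$m'\in\Sc$ with $m'\ne m$ and $pm'\in\Cc$. Then $m'\nmid pm$, so these terms
contribute at most $4Z_2(J)$. We conclude by \eqref{Z} and \eqref{piv}.
\end{proof}

The next lemma is the counterpart of the estimate for composite numbers in the
proof of Theorem~\ref{cond}.

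\begin{lemma}\label{upper}
For every block, $\sum_{n\in J\setminus C_J}B(n)=o(v(x)|J|/\log x)$.
\end{lemma}

\begin{proof}
By an \emph{atom} we mean a starting prime or an element of one of the sets
$C_{J'}$. We divide the integers $n\in J\setminus C_J$ with $B(n)>0$ into three
classes.

The first class consists of the numbers $n=bk$, where $b$ is an atom and
$1<k\le x^\delta$. By the Brun--Titchmarsh inequality, \eqref{piv}, \eqref{Q},
and the upper bound sieve, the sum of $B(b)$ over the atoms in $J/k$ is
$O(v(x/k)|J|/(k\log x))$. The contribution of this class is therefore bounded as
in \eqref{small}. By \eqref{v2}, the sum over $k$ in \eqref{small} is at most
\[ \prod_{p>X}\big(1-B(p)v(p)^{-1/10}p^{-1}\big)^{-1}-1. \]
The primes that are not heavy add at most $\sum_{p>X}v(p)^{1/10}/p=o(1)$ to the
series $\sum_{p>X}B(p)v(p)^{-1/10}p^{-1}$. The heavy primes add at most
$2\sum_{J'}Z_1(J')v(x')^{7/5}/x'$, where $x'\ge X'$ is the left endpoint of
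$J'$, and this is $o(1)$ by \eqref{Z}. The first class thus contributes
$o(v(x)|J|/\log x)$.

The second class consists of the numbers in $T_J$ and the numbers divisible by
a pivot $p>x^\delta$ but not by its partner. In the latter case,
$B(n)\le B(n/p)\le W(n/p)$. This class contributes at most
$Z_2(J)\le|J|x^{-\eta}$.

The third class consists of the remaining numbers $n$. Suppose that a pivot
$p>x^\delta$ with partner $m$ divides such an $n$. Since $n$ is not in the
second class, we have $p^2\nmid n$, and $c=pm$ is a divisor of $n$ exceeding
$x^{0.7}$. There is at most one such pivot, because a larger one $p'$ would give
$n\ge cp'>c^{3/2}>x^{1.05}$. Hence $n$ is a product of factors $b$, each of
which is an atom, a heavy prime, or a pivot not exceeding $x^\delta$. The
number $n$ is not itself an atom and is not in the first class, so the atoms
among these factors are at most $2x^{1-\delta}\le x^{1-\delta/2}$.

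Let $h$ be the completely multiplicative function with $h(m)=m^\lambda$ at heavy
primes and $h(p)=1$ at other primes. For the three kinds of factors we have
$B(b)\le h(b)v(b)^\omega$, with $\omega=1$, $3/2$, and $1/5$, respectively. Put
$\kappa=\delta/80$. In all three cases,
$\omega\theta(b)\ge(1+2\kappa)\theta(x)$. This follows from \eqref{v2} for atoms
and pivots, and from $b\le2x$ for heavy primes. Consequently,
\[ B(b)\le h(b)\,b^{-(1+\kappa)\theta(x)}\,v(b)^{\omega\kappa/(1+2\kappa)}
\le\tfrac14h(b)\,b^{-(1+\kappa)\theta(x)}, \]
since $b>X$ and $X$ is large. Each factor $b$ has at most two prime divisors, so
multiplication gives $B(n)\le v(x)^{1+\kappa}W(n)$. By \eqref{Z}, the third
class contributes at most
\[ v(x)|J|\exp\big((\log x)^{0.92}-\kappa(\log x)^{0.95}\big)
=o(v(x)|J|/\log x). \qedhere \]
\end{proof}

\begin{proof}[Final part of the proof of Theorem~\ref{main}]
We check the hypotheses of Lemma~\ref{fix}. Condition (a) holds by definition.
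Condition (b) holds because each pivot has a unique partner, partners are heavy
while pivots are not, and heavy primes and pivots were removed from the sets
$C_J$ of the blocks that are not poor. Condition (c) follows from
Lemmas~\ref{lower} and~\ref{upper}. The sets $C_J$ are empty only for the poor
blocks with $x<X^4$, and by \eqref{poor} the sum in (d) is
$O(X^{0.6301-\rho})$.

For large $X$ we therefore obtain a function $g$ satisfying \eqref{goal}.
Taking $\rho=0.9999$ and $f(n)=g(n)n^{-\rho}$, we get from \eqref{ps} that
$\sum_{n\le y}f(n)=O(y^{-0.5004})$.
\end{proof}

The number $\rho$ was arbitrary in $(0.64,1)$, so we have also proved the
following statement about zeros.

\begin{theorem1p}
For every $\rho$ with $0.64<\rho<1$, there is a real completely multiplicative
function $g$ with $g(1)=1$ such that $\sum_ng(n)n^{-s}$ converges for
$\operatorname{Re}s>0.4995$ and vanishes at $s=\rho$.
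\end{theorem1p}

In particular, complete multiplicativity alone does not confine the zeros of a
Dirichlet series to within distance $1/2$ of its abscissa of convergence. The
construction uses the large values permitted at the heavy primes, and we do not
know whether Theorem~1' holds with $|g|\le1$.

\end{document}
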